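\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\pet}{\mathrm{p\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
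\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\title{A short proof of the Deninger--Werner correspondence\\ for rigid analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W\"urthen proved that the vector bundles with numerically flat reduction on a proper connected seminormal rigid analytic variety over $\C_p$ embed fully faithfully into the continuous $\C_p$-representations of its fundamental group. We give a short proof of this theorem. The main new step deduces from Fujita's vanishing theorem that a numerically flat bundle on a proper scheme over a finite field has only finitely many Frobenius pullbacks. This removes Langer's boundedness theorem, the singular Riemann--Roch theorem and $v$-descent on perfect schemes from the proof.
\end{abstract}

\tableofcontents

\section{Introduction}

On a compact Riemann surface, the stable vector bundles of degree zero are those which come from irreducible unitary representations of the fundamental group \cite{NS}. This is now seen as the part of Simpson's correspondence \cite{Sim} where the Higgs field is zero. In the $p$-adic theory of Faltings \cite{Fa} a Higgs bundle gives in general only a generalized representation. Deninger and Werner \cite{DW1,DW2} found a condition under which a vector bundle on a smooth proper variety over $\overline{\Q}_p$ gives a true representation: it should have a model with numerically flat special fiber. W\"urthen \cite{Wu} extended their construction to rigid analytic varieties and showed that it is fully faithful. The $p$-adic side of his argument was developed further by Mann and Werner \cite{MW} and by Heuer \cite{Heu}.

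The purpose of this article is to give a simpler proof of W\"urthen's theorem. Let $X$ be a proper connected rigid analytic variety over $\C_p$, and let $\pi_1(X)$ be its profinite fundamental group at a point $x\in X(\C_p)$. A vector bundle on $X$ has \emph{numerically flat reduction} if it is the generic fiber of a vector bundle $\cE$ on a proper flat formal model of $X$ such that $\cE\otimes\overline{\F}_p$ is numerically flat. Such bundles form a full subcategory $\cB^s(X)$ of the vector bundles on $X$. We write $\Rep_{\pi_1(X)}(\C_p)$ for the category of finite dimensional continuous representations.

\begin{thm}[{\cite[Theorem 1.1]{Wu}}]\label{main}
The category $\cB^s(X)$ is stable under tensor products, duals, internal homs and exterior powers, and there is an exact functor
\[
DW:\cB^s(X)\longrightarrow \Rep_{\pi_1(X)}(\C_p)
\]
commuting with these operations. If $X$ is seminormal, then $DW$ is fully faithful.
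\end{thm}

The representation is the space of sections of the completed bundle over the universal profinite \'etale cover of $X$. That there are enough such sections is the second main result of \cite{Wu}, which we also reprove. Here $\hat{\cE}^+$ is the completed pullback of $\cE$ to the pro-\'etale site of the generic fiber.

\begin{thm}[{\cite[Theorem 1.2]{Wu}}]\label{triv}
If $\cE$ is a vector bundle with numerically flat special fiber on a proper flat connected formal $\cO_{\C_p}$-scheme, then $\hat{\cE}^+$ becomes free on a profinite \'etale cover of the generic fiber.
\end{thm}

Both theorems rest on a fact in characteristic $p$: a numerically flat bundle $E$ on a proper scheme over a finite field has only finitely many Frobenius pullbacks $F^{m*}E$ up to isomorphism. For projective schemes this is proved in \cite[\S 2]{DW2} from Langer's boundedness theorem for semistable sheaves \cite{La}, the vanishing of Chern classes, the Riemann--Roch theorem for singular schemes, and Quot schemes. The shorter treatment of Fulger and Langer \cite[\S 3.1]{FL} still needs the first three of these. To pass to proper schemes, \cite[\S 4.1]{Wu} adds the $v$-descent theorem of Bhatt and Scholze \cite{BS}.

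We use none of these results. The bundle $F^{m*}E$ is a quotient of a symmetric power of $E$ twisted by a power of $\det E$. Fujita's vanishing theorem for line bundles therefore gives a single $L$ such that all $F^{m*}E\otimes L$ and $F^{m*}E^\vee\otimes L$ are globally generated. On an integral projective scheme, each $F^{m*}E\otimes L$ is then generated by a subset of the finite set $H^0(L^2)^{\oplus r}$, where $r$ is the rank. A d\'evissage of a few lines handles all proper schemes.

On the $p$-adic side we keep W\"urthen's strategy, and with it one deep input, Scholze's primitive comparison theorem. The idea of killing obstructions on finite \'etale covers is taken from \cite[\S 3.3]{Wu}, where it is traced to \cite[\S 5]{Fa}. The idea of undoing a Frobenius pullback on the generic fiber is also W\"urthen's. We carry out the first with sections instead of non-abelian cocycles, and the second without tilting. Working on the universal cover, which leaves no choices to compare, follows Heuer \cite[\S 5.2]{Heu}. For full faithfulness, \cite{Wu} quotes a theorem of Kedlaya and Liu \cite[\S 8.2]{KL}. We deduce what is needed of it from the smooth case and the Riemann extension theorem.

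Section 2 recalls Scholze's results and applies them to the universal cover. Section 3 constructs the representations, proves full faithfulness, and gives a criterion for triviality on the universal cover. Section 4 contains the argument in characteristic $p$ and the proofs of the two theorems. No result of \cite{Wu} or \cite{DW2} is used.

\section{Preliminaries}

\subsection{Notation}

Put $\fo=\cO_{\C_p}$ and let $\fm$ be its maximal ideal. Choose $\varpi_j\in\fo$ with $\varpi_0=p$ and $\varpi_{j+1}^p=\varpi_j$, so that $\fm=\bigcup_j\varpi_j\fo$. Rigid varieties are over $\C_p$ and are viewed as adic spaces.

A ring $A$ is \emph{seminormal} if it is reduced and every pair $(b,c)$ in $A$ with $b^3=c^2$ has the form $(a^2,a^3)$ with $a\in A$. A rigid variety is seminormal if the rings of its affinoid open subsets are.

The absolute Frobenius of an $\F_p$-scheme is denoted by $F$. If $g$ is a matrix, $g^{(q)}$ is obtained by raising its entries to the power $q$.

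\subsection{The pro-\'etale site}

For a rigid variety $X$ let $\nu:X_{\proet}\to X_{\et}$ be the projection from the pro-\'etale site of \cite{Sch1}, and put
\[
\cO^+=\nu^{-1}\cO^+_{X_{\et}},\qquad \hat{\cO}^+=\varprojlim_n\cO^+/p^n,\qquad \hat{\cO}=\hat{\cO}^+[1/p].
\]
The sheaves $\cO^+$ and $\hat{\cO}^+$ have no $p$-torsion, and $\hat{\cO}^+/p^n=\cO^+/p^n$ \cite[Lemma 4.2]{Sch1}. Let $U=\varprojlim U_i$ be an object of $X_{\proet}$ with all $U_i$ quasi-compact and quasi-separated. Then taking sections over $U$ commutes with inverting $p$, and for an abelian sheaf $\mathcal G$ on $X_{\et}$ we have
\begin{equation}\label{colim}
H^j(U,\nu^{-1}\mathcal G)=\varinjlim_i H^j(U_{i,\et},\mathcal G)
\end{equation}
\cite[Lemma 3.16]{Sch1}.

A section $s$ of $\hat{\cO}^+$ over $X$ is a compatible system of sections of the \'etale sheaves $\cO^+/p^n$. It can be pulled back along any morphism of rigid varieties, so it has a value $s(u)\in\fo$ at each $u\in X(\C_p)$. An \'etale map is a local isomorphism at each $\C_p$-point. Hence for every $n$ the section $s$ is congruent modulo $p^n$ to an analytic function near $u$. In particular $u\mapsto s(u)$ is continuous for the $p$-adic topology.

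We use the following two results of Scholze.

\begin{thm}[{\cite[Theorem 3.17 and Proposition 3.23]{Sch2}}]\label{scholze}
Let $Y$ be a rigid variety over $\C_p$.
\begin{enumerate}
\item[(a)] If $Y$ is proper, then for every $i$ the kernel and cokernel of
$H^i(Y_{\et},\F_p)\otimes\fo/p\to H^i(Y_{\et},\cO^+/p)$
are killed by $\fm$.
\item[(b)] If $Y$ is smooth, then $\nu_*\hat{\cO}=\cO_{Y_{\et}}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{frob}
For $j,e\geq0$, the map $f\mapsto f^{p^e}$ is an isomorphism of sheaves of rings $\cO^+/\varpi_{j+e}\to\cO^+/\varpi_j$.
\end{lem}

\begin{proof}
We may take $e=1$ and work on $X_{\et}$. The map is a well defined ring homomorphism because $\varpi_j$ divides $p$. It is injective because $|f^p|\leq|\varpi_j|$ implies $|f|\leq|\varpi_{j+1}|$. If $g$ is a section of $\cO^+$, then locally $g$ or $g-1$ is invertible in $\cO$. This function has a $p$-th root \'etale locally, and the root lies in $\cO^+$. So the map is surjective.
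\end{proof}

\subsection{The universal cover}

From here to the end of Section 3, $X$ is proper and connected with base point $x$. Let $\tX=\varprojlim Y\in X_{\proet}$, where $(Y,y)$ runs through the pointed connected finite \'etale Galois covers of $(X,x)$. The points $y$ define a point $\tilde x$ of $\tX$. The group $\pi_1(X)$ acts on $\tX$ from the right, hence on sections over $\tX$ from the left. Every finite \'etale cover of $X$ receives a map from $\tX$.

\begin{prop}\label{cover}
We have $\hat{\cO}^+(\tX)=\fo$, and $\fm\cdot H^1(\tX,\cO^+/\varpi_j)=0$ for all $j\geq 0$.
\end{prop}

\begin{proof}
Each $Y$ is proper and connected, and each $\F_p$-torsor on $Y$ splits on a larger cover. By Theorem \ref{scholze}(a) and \eqref{colim}, the ideal $\fm$ therefore kills $H^1(\tX,\cO^+/p)$ and the cokernel of $\fo/p\to H^0(\tX,\cO^+/p)$. The isomorphism $\cO^+/\varpi_j\cong\cO^+/p$ of Lemma \ref{frob} turns multiplication by $a\in\fm$ into multiplication by $a^{p^j}$. This gives the second claim.

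Let $R=\hat{\cO}^+(\tX)$. Since $R/p$ embeds in $H^0(\tX,\cO^+/p)$, we have $p^{1/2}R\subset\fo+pR$. Write $R=\fo\oplus I$, where $I$ is the kernel of evaluation at $\tilde x$. Projecting to $I$ gives $p^{1/2}I\subset pI$. As $R$ is torsion free, $I=p^{1/2}I$, and so $I\subset\bigcap_n p^nR=0$.
\end{proof}

\section{Representations attached to $\cO^+$-bundles}

\subsection{Trivializable bundles and representations}

By an \emph{$\cO^+$-bundle} we mean a finite locally free module $\cE^+$ over the integral structure sheaf of the analytic site of $X$. Its pullback to an $\cO^+$-module on $X_{\proet}$ is denoted by the same letter. It has an associated vector bundle $E=\cE^+[1/p]$, and we put
\[
\hat{\cE}^+=\cE^+\otimes\hat{\cO}^+=\varprojlim_n\cE^+/p^n,\qquad \hat E=E\otimes\hat{\cO}=\hat{\cE}^+[1/p].
\]
Let $\cB^{\pet}(X)$ be the full subcategory of vector bundles of the form $\cE^+[1/p]$ with $\hat{\cE}^+$ free on $\tX$. It is stable under tensor products, duals, internal homs and exterior powers. For $E\in\cB^{\pet}(X)$ define the $\pi_1(X)$-module
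\[
V(E)=\hat E(\tX).
\]
This is functorial in $E$ and does not involve a choice of $\cE^+$.

\begin{prop}\label{functor}
The functor $V$ takes values in $\Rep_{\pi_1(X)}(\C_p)$, and evaluation at $\tilde x$ is a natural isomorphism of vector spaces $V(E)\cong E_x$. Moreover $V$ is exact and commutes with tensor products, duals, internal homs and exterior powers.
\end{prop}

\begin{proof}
By Proposition \ref{cover}, a basis of $\hat{\cE}^+|_{\tX}$ is an $\fo$-basis of $\Lambda=\hat{\cE}^+(\tX)$ and a $\C_p$-basis of $V(E)=\Lambda[1/p]$. It evaluates to a basis of $E_x$. Hence $V(E)\cong E_x$, and $V$ is exact. The natural equivariant maps
\begin{gather*}
V(E)\otimes V(E')\to V(E\otimes E'),\qquad {\textstyle\bigwedge^i}V(E)\to V({\textstyle\bigwedge^i}E),\\
V(\mathcal{H}om(E,E'))\to\Hom(V(E),V(E'))
\end{gather*}
take bases to bases, and $V(\cO)=\C_p$.

Finally, $\Lambda$ is stable under $\pi_1(X)$, and by \eqref{colim}
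\[
\Lambda/p^n\subset(\cE^+/p^n)(\tX)=\varinjlim_Y\,(\cE^+/p^n)(Y).
\]
Thus an open subgroup fixes a basis of $\Lambda/p^n$, and so acts trivially on $\Lambda/p^n$. This proves continuity.
\end{proof}

\begin{rmk}
On $E_x$, an element $g\in\pi_1(X)$ acts by $(g\tilde x)^*\circ(\tilde x^*)^{-1}$. This is the formula of \cite[\S 3.1]{Wu}, so we obtain the same representations.
\end{rmk}

\subsection{Full faithfulness}

The next lemma is a weak form of the theorem of Kedlaya and Liu that $\nu_*\hat{\cO}=\cO$ on seminormal rigid varieties \cite[\S 8.2]{KL}. A reader who prefers to quote that theorem can skip the proof, which uses two classical facts.
\begin{itemize}
\item[(R)] On a normal rigid variety, a bounded analytic function on the complement of a nowhere dense closed analytic subset extends analytically to the whole variety (\cite{Bar}; see also \cite[Theorem 2.6]{Han}).
\item[(S)] Let $A\subset B$ be a finite extension of reduced rings which induces a bijection on spectra and isomorphisms on all residue fields. If $A$ is seminormal, then $A=B$ \cite[\S\S 2--3]{Sw}.
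\end{itemize}

\begin{lem}\label{semi}
Let $U$ be an affinoid with seminormal ring $A$, and let $s\in\hat{\cO}(U)$. Then some $a\in A$ has the same values as $s$ on $U(\C_p)$.
\end{lem}

\begin{proof}
We may assume $s\in\hat{\cO}^+(U)$. Let $U'\to U$ be the normalization, with ring $A'$ finite over $A$. On the smooth locus of $U'$, the pullback of $s$ is a bounded analytic function by Theorem \ref{scholze}(b). By (R) it extends to some $a\in A'$. The smooth points are dense in $U'(\C_p)$, so by continuity $a$ and $s$ have the same values on all of $U'(\C_p)$. It remains to show that $B=A[a]$ equals $A$.

The kernel of $B\otimes_AB\to B$ is generated by $\delta=a\otimes1-1\otimes a$. Every maximal ideal of the affinoid algebra $B\otimes_AB$ comes from two points of $U'(\C_p)$ with the same image in $U$, and hence contains $\delta$. Affinoid algebras are Jacobson, so $\delta$ is nilpotent. The finite surjection $\Spec B\to\Spec A$ thus has surjective diagonal, which means that it is injective with purely inseparable residue field extensions. In characteristic zero these extensions are trivial, and (S) applies.
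\end{proof}

\begin{prop}\label{ff}
If $X$ is seminormal, then $V$ is fully faithful.
\end{prop}

\begin{proof}
Since $V$ commutes with internal homs, it is enough to show that $E(X)\to V(E)^{\pi_1(X)}$ is bijective for $E=\cE^+[1/p]$ in $\cB^{\pet}(X)$. By the sheaf property for the Galois covers $Y\to X$, the invariants in $(\cE^+/p^n)(\tX)=\bigcup_Y(\cE^+/p^n)(Y)$ are $(\cE^+/p^n)(X)$. Passing to the limit and inverting $p$ gives $V(E)^{\pi_1(X)}=\hat E(X)$.

As $X$ is reduced, local sections of $E$ are determined by their values at $\C_p$-points. So $E(X)\to\hat E(X)$ is injective. Let $s\in\hat E(X)$. On each affinoid open where $E$ is free, Lemma \ref{semi} gives a section of $E$ with the same values as $s$. These sections glue to some $s'\in E(X)$. The elements $s$ and $s'$ of $V(E)$ have the same value at $\tilde x$, so they are equal by Proposition \ref{functor}.
\end{proof}

\subsection{Bundles with trivial reduction}

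\begin{prop}\label{lift}
Let $\cE^+$ be an $\cO^+$-bundle such that $\cE^+/\varpi_j$ is free on $\tX$ for some $j$. Then $\hat{\cE}^+$ is free on $\tX$.
\end{prop}

\begin{proof}
Choose $t\in\fm$ with $t^2=\varpi_j$. By Proposition \ref{cover}, $t$ kills $H^1(\tX,\cE^+/t^2)$. For $n\geq1$ consider the commutative diagram with exact rows
\[
\begin{CD}
0 @>>> \cE^+/t^2 @>{t^{n+1}}>> \cE^+/t^{n+3} @>>> \cE^+/t^{n+1} @>>> 0\\
@. @VV{t}V @VVV @VVV @.\\
0 @>>> \cE^+/t^2 @>{t^{n}}>> \cE^+/t^{n+2} @>>> \cE^+/t^{n} @>>> 0.
\end{CD}
\]
Let $s_n\in(\cE^+/t^{n+1})(\tX)$. The boundary of $s_n\bmod t^n$ for the lower row is $t$ times the boundary of $s_n$ for the upper row, so it vanishes. Hence there is $s_{n+1}\in(\cE^+/t^{n+2})(\tX)$ with $s_{n+1}\equiv s_n\pmod{t^n}$. Starting from any $s_1\in(\cE^+/t^2)(\tX)$, we obtain a section $(s_n\bmod t^n)_n$ of $\hat{\cE}^+$ over $\tX$ which is congruent to $s_1$ modulo $t$.

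Apply this to the members of a basis of $\cE^+/t^2$ on $\tX$. The resulting map $(\hat{\cO}^+)^r\to\hat{\cE}^+$ on $\tX$ is an isomorphism modulo $t$. It is therefore an isomorphism modulo every $t^n$, and hence an isomorphism.
\end{proof}

\section{The Deninger--Werner correspondence}

\subsection{Numerically flat vector bundles}

Let $Y$ be a proper scheme over a field and $E$ a vector bundle of rank $r\geq1$ on $Y$. We write $\mathbb P(E)=\operatorname{Proj}\Sym E$. The bundle $E$ is \emph{numerically flat} if $\cO(1)$ is nef on both $\mathbb P(E)$ and $\mathbb P(E^\vee)$. Equivalently, over the algebraic closure, its pullback to every smooth projective curve is semistable of degree zero. In particular all powers of $\det E$, positive or negative, are then nef. Like nefness, numerical flatness is preserved by pullback, and it can be tested after a finite surjective morphism or an extension of the ground field.

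Our aim is the following result. It is due to Deninger and Werner for projective schemes \cite[Theorem 2.2]{DW2} and to W\"urthen in general \cite[\S 4.1]{Wu}.

\begin{thm}\label{charp}
Let $Y$ be proper over $\overline{\F}_p$. A vector bundle $E$ of rank $r$ on $Y$ is numerically flat if and only if $F^{e*}f^*E$ is trivial for some finite \'etale surjection $f:Y'\to Y$ and some $e\geq0$.
\end{thm}

We start from a form of the classical Frobenius trace of a projective bundle. For related arguments on $\mathbb P(E)$ compare \cite{Mou} and \cite[\S 7]{Ar}. Combining a Frobenius trace with Castelnuovo--Mumford regularity is also a known technique, see \cite{Ke}.

\begin{lem}\label{trace}
Let $E$ be a vector bundle of rank $r\geq 1$ on an $\F_p$-scheme $Y$. Put $q=p^m$ and $n=q(r+1)-r$. Then there is a surjection
\[
\Sym^nE\otimes(\det E)^{1-q}\longrightarrow F^{m*}E.
\]
\end{lem}

\begin{proof}
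Let $\pi:\mathbb P(E)\to Y$ be the projection. Raising sections to the $q$-th power induces an $\cO_Y$-linear map
\[
F^{m*}R^{r-1}\pi_*\cO(-r-1)\longrightarrow R^{r-1}\pi_*\cO(-q(r+1)).
\]
Choose a local basis $x_1,\dots,x_r$ of $E$. For $l\geq r$, the sheaf $R^{r-1}\pi_*\cO(-l)$ is free on the \v{C}ech classes $x^{-a}=x_1^{-a_1}\cdots x_r^{-a_r}$ with $a_i\geq1$ and $\sum a_i=l$. Our map sends $x^{-a}$ to $x^{-qa}$. It is thus locally a split injection, and its dual is surjective.

For $d\geq0$, the dual of $R^{r-1}\pi_*\cO(-d-r)$ is $\Sym^dE\otimes\det E$ \cite[III, Exercise 8.4]{Ha}. So we have a surjection $\Sym^nE\otimes\det E\to F^{m*}(E\otimes\det E)=F^{m*}E\otimes(\det E)^q$.
\end{proof}

We combine this with two standard results on projective schemes over a field.
\begin{itemize}
\item[(F)] \emph{Fujita vanishing.} For an ample line bundle $A$ there is $a\geq1$ such that $H^i(A^a\otimes N)=0$ for all $i>0$ and all nef line bundles $N$ (\cite{Fu}; see also \cite[Theorem 1.4.35 and Remark 1.4.36]{Laz}).
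\item[(M)] \emph{Regularity.} If $L$ is very ample and $M$ is a coherent sheaf with $H^i(M\otimes L^{-i})=0$ for all $i>0$, then $M$ is globally generated \cite[Lecture 14]{Mu}.
\end{itemize}

\begin{lem}\label{gg}
Let $Y$ be projective over a field of characteristic $p$, let $L$ be very ample, and let $E$ be numerically flat. There is $b_0$ such that $F^{m*}E\otimes L^b$ is globally generated for all $m\geq0$ and $b\geq b_0$.
\end{lem}

\begin{proof}
Choose $k\geq 0$ such that $A=\cO(1)\otimes\pi^*L^k$ is ample on $\mathbb P(E)$, and take $a$ as in (F). For $n\geq a$, $b\geq ak$ and $c\in\Z$, the line bundle $N=\cO(n-a)\otimes\pi^*((\det E)^c\otimes L^{b-ak})$ is nef. Hence
\[
H^i\bigl(Y,\Sym^nE\otimes(\det E)^c\otimes L^b\bigr)=H^i\bigl(\mathbb P(E),A^a\otimes N\bigr)=0\qquad(i>0).
\]
By (M), the bundle $\Sym^nE\otimes(\det E)^c\otimes L^b$ is globally generated for all $n\geq a$, $c\in\Z$ and $b\geq ak+\dim Y$. By Lemma \ref{trace}, so is $F^{m*}E\otimes L^b$ as soon as $p^m\geq a$. The finitely many remaining $m$ are covered by enlarging $b_0$.
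\end{proof}

\begin{prop}\label{finite}
Let $Y$ be proper over a finite field and let $E$ be numerically flat. Then the bundles $E_m=F^{m*}E$, $m\geq0$, fall into finitely many isomorphism classes.
\end{prop}

\begin{proof}
Suppose first that $Y$ is integral and projective. Lemma \ref{gg}, applied to $E$ and $E^\vee$, gives a line bundle $L$ such that all $E_m\otimes L$ and $E_m^\vee\otimes L$ are globally generated. Choose $r$ global sections of $E_m^\vee\otimes L$ which form a basis at the generic point. They define an injection
\[
E_m\otimes L\hookrightarrow(L^2)^{\oplus r}.
\]
Its image is the subsheaf generated by some subset of the finite set $H^0(Y,L^2)^{\oplus r}$. So there are finitely many possibilities for $E_m$.

In general, call a coherent sheaf $M$ on $Y$ \emph{good} if the sheaves $E_m\otimes M$ fall into finitely many isomorphism classes. By d\'evissage \cite[III, Th\'eor\`eme 3.1.2]{EGA}, all coherent sheaves, and in particular $\cO_Y$, are good once we check the following.
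\begin{enumerate}
\item[(i)] If two terms of a short exact sequence are good, so is the third.
\item[(ii)] Every integral closed subscheme $Z\subset Y$ carries a good coherent $\cO_Z$-module of generic rank one.
\end{enumerate}
Tensoring with $E_m$ is exact, and the groups $\Hom$ and $\Ext^1$ between coherent sheaves on $Y$ are finite. Two given sheaves thus yield only finitely many kernels, cokernels and extensions, which proves (i). For (ii), Chow's lemma gives a birational morphism $g:Z'\to Z$ with $Z'$ integral and projective. By the projection formula, $E_m\otimes g_*\cO_{Z'}\cong g_*F^{m*}(g^*E)$. So $g_*\cO_{Z'}$ is good by the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
The condition is sufficient because $f\circ F^e$ is finite and surjective, and is a morphism over $\overline{\F}_p$ up to an automorphism of this field.

Conversely, let $E$ be numerically flat. The pair $(Y,E)$ descends to a finite field, so Proposition \ref{finite} gives $e\geq0$, $m\geq1$ and an isomorphism $\phi:F^{m*}G\to G$, where $G=F^{e*}E$. We finish with the argument of Lange and Stuhler \cite[Satz 1.4]{LS}. Put $q=p^m$, and let $f:Y'\to Y$ be the scheme of bases $v$ of $G$ satisfying $\phi(F^{m*}v)=v$. Locally $\phi$ is an invertible matrix and the equation reads $v\,(v^{(q)})^{-1}=\phi$. Thus $f$ is locally a base change of the Lang map $\GL_r\to\GL_r$, which is finite, \'etale and surjective. By construction $f^*G=F^{e*}f^*E$ is trivial.
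\end{proof}

\subsection{Proofs of the main theorems}

Let $\cX$ be a proper flat formal $\fo$-scheme with generic fiber $\cX_\eta$. A vector bundle $\cE$ on $\cX$ pulls back along the specialization map $(\cX_\eta,\cO^+)\to(\cX,\cO_{\cX})$ to an $\cO^+$-bundle $\cE^+$, and $\cE^+[1/p]$ is the generic fiber of $\cE$.

\begin{proof}[Proof of Theorem \ref{triv}]
Let $X$ be a connected component of $\cX_\eta$. We show that $\hat{\cE}^+$ is free on $\tX$.

Theorem \ref{charp} gives an integer $e$ and a finite \'etale cover of $\cX\otimes\overline{\F}_p$ on which $F^{e*}(\cE\otimes\overline{\F}_p)$ is trivial. By topological invariance of the \'etale site, this cover lifts to a finite \'etale cover $\cY\to\cX$. The scheme $\cY\otimes\overline{\F}_p$ is the limit of the quasi-compact separated $\F_p$-schemes $\cY_j=\cY\otimes\fo/\varpi_j$. An isomorphism of finitely presented modules on the limit comes from a finite stage \cite[IV, Th\'eor\`eme 8.5.2]{EGA}. So $F^{e*}(\cE|_{\cY_j})$ is trivial for some $j$. In terms of transition matrices $g_{\alpha\beta}$ for $\cE|_{\cY}$, this says that
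\[
g_{\alpha\beta}^{(p^e)}=h_\alpha h_\beta^{-1}
\]
for invertible matrices $h_\alpha$ over $\cO_{\cY}/\varpi_j$.

Pull this identity back along a map $\tX\to\cY_\eta$ over $\cX_\eta$, and apply the inverse of the ring isomorphism $\cO^+/\varpi_{j+e}\to\cO^+/\varpi_j$ of Lemma \ref{frob}. We obtain $g_{\alpha\beta}=h'_\alpha(h'_\beta)^{-1}$ with invertible matrices $h'_\alpha$ over $\cO^+/\varpi_{j+e}$. Hence $\cE^+/\varpi_{j+e}$ is free on $\tX$, and Proposition \ref{lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given two proper flat formal models of $X$, an admissible blow-up of one dominates the other \cite[\S 4]{BL}. So any two objects of $\cB^s(X)$ have numerically flat reduction on a common model. The criterion of Theorem \ref{charp} is preserved by tensor products, duals, internal homs and exterior powers, so $\cB^s(X)$ is stable under these operations.

By the preceding proof, $\cB^s(X)$ is a full subcategory of $\cB^{\pet}(X)$. Let $DW$ be the restriction of $V$ to it. Propositions \ref{functor} and \ref{ff} give all the stated properties.
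\end{proof}

\end{document}
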